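\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diverg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability for Bosons and Fermions: a short proof]{A short proof of nonlinear stability in kinetic Fokker--Planck equations for Bosons and Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Neumann and Sparber on global existence and exponential relaxation near a Bose--Einstein or Fermi--Dirac equilibrium. The nonlinear equation is dissipative for one explicit scalar product on $H^k$, and Galerkin's method in this scalar product gives existence and decay together. The extra restrictions on the equilibrium disappear. We cover the whole stated range $k>1+d/2$ except for $k<d-1$. That case occurs only in dimensions $d\ge7$, and we show that the original statement is false there.
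\end{abstract}

\maketitle

\section{Introduction and main results}\label{secint}

Quantum statistics can be built into a classical kinetic equation by means of an occupation factor $1\pm f$, as Uehling and Uhlenbeck \cite{UU} did for the Boltzmann equation. The Maxwellian then gives way to the \emph{Bose--Einstein} or the \emph{Fermi--Dirac distribution}, and one asks how fast solutions relax to it. This note deals with that question for the Fokker--Planck model
\begin{equation}\label{model}
\partial_t f+p\cdot\nabla_x(f+\sigma\kappa f^2)=\diverg_p\big(\nabla_pf+pf(1+\kappa f)\big),\qquad f|_{t=0}=f_0,
\end{equation}
on $\Omega=\T^d_x\times\R^d_p$, where $\T=\R/2\pi\Z$. The values $\kappa=1,-1,0$ describe Bosons, Fermions and classical particles. The transport is nonlinear for $\sigma=1$, cf.\ \cite{KQ}, and linear for $\sigma=0$, cf.\ \cite{SSC}. Solutions are understood in the sense of distributions. Both models have the steady states
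\[
f_\infty=\frac1{e^{|p|^2/2+\theta}-\kappa},\qquad \theta\in\R,\quad\text{with $\theta>0$ if $\kappa=1$}.
\]

The exponential stability of $f_\infty$ under small perturbations in $H^k$ is due to Neumann and Sparber \cite{NS}. Following Mouhot and Neumann \cite{MN}, they differentiate an $H^1$ functional with a mixed term $\la\nabla_xg,\nabla_pg\ra$, balance five parameters, and reach higher derivatives by induction. Luo and Zhang \cite{LZ} obtained algebraic decay for $x\in\R^3$ by Guo's energy method, and a related model is studied near equilibrium in \cite{CHH}. Arnold, Pirner and Toshpulatov \cite{APT} prove exponential decay in a weighted $L^2$ space for data lying between two steady states, assuming that a sufficiently regular solution exists. For Fermions in the whole space, large entropy solutions and weak solutions are constructed in \cite{To} and \cite{Hy}. Our purpose is to give a simpler proof of the $H^k$ theorem of \cite{NS}.

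We use the linearization of \cite{NS}. Put
\[
\mu_\infty=f_\infty(1+\kappa f_\infty),\qquad \eta_\infty=1+2\kappa f_\infty,\qquad m=\sqrt{\mu_\infty}.
\]
With $E=e^{-|p|^2/2-\theta}$ we have $f_\infty=E/(1-\kappa E)$ and $m=\sqrt E/(1-\kappa E)$. Hence $f_\infty$, $m$ and $f_\infty/m$ are Schwartz functions, and $\mu_\infty$ lies between two positive multiples of $e^{-|p|^2/2}$. Moreover $\nabla_pf_\infty=-p\mu_\infty$ and $\nabla_p\mu_\infty=-p\,\eta_\infty\mu_\infty$. The substitution $f=f_\infty+mg$ turns \eqref{model} into
\begin{equation}\label{eqg}
\partial_tg=Tg+Q(g),\qquad T=L-v\cdot\nabla_x,\qquad v=(1+2\sigma\kappa f_\infty)\,p,
\end{equation}
where, writing $\nabla=(\nabla_x,\nabla_p)$,
\[
Lg=\frac1m\diverg_p\Big(\mu_\infty\nabla_p\frac gm\Big)=\Delta_pg-Vg,\qquad Q(g)=g\,a\cdot\nabla g+b\,g^2.
\]
The coefficients depend only on $p$:
\[
V=\tfrac14\eta_\infty^2|p|^2-\tfrac12\diverg_p(\eta_\infty p),\qquad a=2\kappa m\,(-\sigma p,p),\qquad b=\frac\kappa m\diverg_p(p\mu_\infty).
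\]
Note that $a$, $b$, $v-p$ and $V-|p|^2/4+d/2$ are Schwartz functions. As in \cite{NS}, $\theta$ is the value for which $f_\infty$ and $f_0$ have equal mass, that is,
\begin{equation}\label{mass}
\iint_\Omega g_0\,m\ud x\ud p=0.
\end{equation}

\begin{theorem}\label{th1}
Let $\kappa\in\{-1,0,1\}$, $\sigma\in\{0,1\}$ and $\theta\in\R$, with $\theta>0$ if $\kappa=1$. Let $k>1+d/2$ be an integer. If $\kappa\ne0$, suppose also that $k\ge d-1$, which is automatic for $d\le6$.

There are $\epsilon_0,C,\tau>0$ with the following property. If $f_0=f_\infty+mg_0\ge0$ satisfies \eqref{mass} and $\|g_0\|_{H^k}\le\epsilon_0$, then \eqref{model} has exactly one solution $f\in C([0,\infty);H^k(\Omega))$. This solution is nonnegative, and
\[
\big\|\mu_\infty^{-1/2}\big(f(t)-f_\infty\big)\big\|_{H^k}\le Ce^{-\tau t}\|g_0\|_{H^k},\qquad t\ge0.
\]
\end{theorem}

The condition $k\ge d-1$ is absent from the statement in \cite{NS}, but it cannot be omitted.

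\begin{proposition}\label{sharp}
Let $\kappa=1$, $\sigma\in\{0,1\}$, $\theta>0$, and let $k$ be an integer with $1+d/2<k<d-1$. For all $\epsilon_0,B>0$ there is a smooth $f_0=f_\infty+mg_0\ge0$, satisfying \eqref{mass} and $\|g_0\|_{H^k}\le\epsilon_0$, for which \eqref{model} has no solution $f\in C([0,1];H^k)$ with $\sup_{t\le1}\|f(t)\|_{H^k}\le B$.
\end{proposition}

Section \ref{seclin} constructs a scalar product on $H^k$ in which $T$ is strictly dissipative. Section \ref{secproof} shows that $Q$ does not spoil this and deduces Theorem \ref{th1}. The counterexample, which plays no role in that proof, is in Section \ref{secsharp}.

\begin{remark}\mbox{}
\begin{itemize}
\item The two results prove the theorem of \cite{NS} for every pair $(d,k)$ for which it holds as stated. The nonlinear estimate given there uses $\|\nabla_xg\|_{L^\infty}\le C\|g\|_{H^k}$, which requires $k>d+1$ because $\Omega$ has dimension $2d$. Our counterexample is pointwise large, so it says nothing about Fermions with $f_0<1$ when $d\ge7$ and $k<d-1$. We make no claim in that case.
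\item In \cite{NS} one needs $\theta>0$ for Fermions too, and $\theta>\theta^*\approx0.451$ if $\kappa=\sigma=1$. The mixed term used there calls for pointwise positivity of $\nabla_pv$. We need only the averaged identity \eqref{gamma}, which always holds.
\item Hypocoercivity is used once, in $L^2$. There is no mixed derivative term, no induction on $k$ and no separate local existence theory. The construction of the solution, its continuity in time, its sign and its uniqueness, which are left implicit in \cite{NS}, are all proved below.
\item The individual tools are known. The corrector $K$ in Lemma \ref{l2} is that of H\'erau \cite{He} and Dolbeault, Mouhot and Schmeiser \cite{DMS}, see also \cite{Du}. It is applied to \eqref{model} in \cite{APT}, which is the closest work after \cite{NS}. The norm $\Lambda$ is adapted from \cite{MN,NS}, and Lemma \ref{lq} is a commutator estimate of Kato--Ponce type \cite{KP}. Galerkin's method in the scalar product of the a priori estimate follows Kato and Lai \cite{KL}. Lemma \ref{comp} is a weighted form of the $L^1$ contraction used in \cite{APT,To,Hy}.
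\end{itemize}
\end{remark}

\section{Study of the linearized operator}\label{seclin}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\la p\ra=(1+|p|^2)^{1/2}$. The Fourier variable is $\xi=(n,\zeta)\in\Z^d\times\R^d$. Positive constants $c,C$ may change from line to line. Let $\cS$ be the space of smooth real functions on $\Omega$ that decay rapidly in $p$ with all their derivatives, and let $\cS_0=\{g\in\cS:\la g,m\ra=0\}$. The spaces $H^k$, $\Lambda$, $\Lambda^k$ are the completions of $\cS$ for
\[
\|g\|_{H^k}^2=\sum_{|\alpha|\le k}\|\partial^\alpha g\|^2,\quad
\|g\|_\Lambda^2=\|\nabla_pg\|^2+\|\la p\ra g\|^2,\quad
\|g\|_{\Lambda^k}^2=\sum_{|\alpha|\le k}\|\partial^\alpha g\|_\Lambda^2,
\]
where $\partial^\alpha$ acts in all $2d$ variables. Split $g$ orthogonally as
\[
g=\rho_g\,m+g^\perp,\qquad \rho_g(x)=\frac1{\rho_\infty}\int g\,m\ud p,\qquad \rho_\infty=\int\mu_\infty\ud p .
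\]

The Gaussian Poincar\'e inequality states that
\[
\min_{r\in\R}\int|u-r|^2e^{-|p|^2/2}\ud p\le\int|\nabla_pu|^2e^{-|p|^2/2}\ud p.
\]
Up to a constant it remains true for the comparable weight $\mu_\infty$. Since $v\cdot\nabla_x$ is skew-symmetric, the choice $u=g/m$ gives
\begin{equation}\label{gap}
\la Tg,g\ra=-\iint\Big|\nabla_p\frac gm\Big|^2\mu_\infty\ud x\ud p\le-c\|g^\perp\|^2,\qquad g\in\cS.
\end{equation}
The damping of $\rho_g$ will come from the identity
\begin{equation}\label{gamma}
\int v_i\,p_j\,\mu_\infty\ud p=\gamma\,\delta_{ij}\quad\text{with }\gamma>0.
\end{equation}
This is clear for $\sigma=0$. For $\sigma=1$ we have $v\mu_\infty=-\nabla_p\mu_\infty$, so that $\gamma=\rho_\infty$. Define
\[
Kg=m\,p\cdot\nabla_x(1-\Delta_x)^{-1}\rho_g .
\]
The operator $K$ and its $L^2$ adjoint $K^*$ preserve $\cS$ and commute with $\nabla_x$. They are bounded on $L^2$, and so are $\nabla_xK$ and $\nabla_xK^*$.

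\begin{lemma}\label{l2}
For $N_1$ large, $\la g,w\ra_*=\la(N_1+K+K^*)g,w\ra$ is an equivalent scalar product on $L^2$, and $\la Tg,g\ra_*\le-c\|g\|^2$ for all $g\in\cS_0$.
\end{lemma}

\begin{proof}
Equivalence holds once $N_1>2\|K\|$. Let $\rho=\rho_g$ and $\phi=(1-\Delta_x)^{-1}\rho$. We have $T(\rho m)=-m\,v\cdot\nabla_x\rho$, and $\rho$ has mean zero. Thus \eqref{gamma} gives
\[
\la T(\rho m),Kg\ra=-\gamma\int\nabla_x\rho\cdot\nabla_x\phi\ud x\le-\frac\gamma2\int\rho^2\ud x.
\]
Next, $T^*=L+v\cdot\nabla_x$, so $\|T^*Kg\|\le C\|\phi\|_{H^2(\T^d)}\le C\|g\|$ and hence
\[
\la Tg^\perp,Kg\ra\le C\|g^\perp\|\,\|g\|.
\]
Finally $\rho_{Tg}=-\rho_\infty^{-1}\diverg_x\int v\,m\,g^\perp\ud p$, because $Lm=0$ and $v$ is odd. Therefore $\|KTg\|\le C\|g^\perp\|$. Together with \eqref{gap}, these three bounds give
\[
\la Tg,g\ra_*\le-cN_1\|g^\perp\|^2-c\|\rho m\|^2+C\|g^\perp\|\,\|g\|,
\]
with $c,C$ independent of $N_1$. Young's inequality concludes the proof.
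\end{proof}

We turn to derivatives. For $h>0$, let $\partial_h^\alpha$ be obtained from $\partial^\alpha$ by replacing each $x$-derivative with the difference quotient of step $h$, and let $\partial^\alpha_0=\partial^\alpha$. Positive $h$ will be needed only for continuity in time. Since $V-|p|^2/4$ is bounded,
\begin{equation}\label{gard}
\tfrac14\|g\|_\Lambda^2-C\|g\|^2\le-\la Tg,g\ra\le C\|g\|_\Lambda^2 .
\end{equation}
All derivatives of $V$ and $v$ of positive order are $O(\la p\ra)$. So Leibniz' rule gives, uniformly in $h\ge0$,
\begin{equation}\label{commT}
\big\|\la p\ra^{-1}[\partial_h^\alpha,T]g\big\|\le C\|g\|_{H^k},\qquad|\alpha|\le k.
\end{equation}

\begin{proposition}\label{plin}
For $N_2$ large, the equivalent scalar product
\[
\la g,w\ra_\cH=\la g,w\ra_{H^k}+N_2\sum_{|\ell|\le k}\la\partial_x^\ell g,\partial_x^\ell w\ra_*
\]
on $H^k$ satisfies $\la Tg,g\ra_\cH\le-\frac18\|g\|_{\Lambda^k}^2$ for all $g\in\cS_0$.
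\end{proposition}

\begin{proof}
By \eqref{gard} and \eqref{commT},
\[
\la Tg,g\ra_{H^k}\le-\tfrac14\|g\|_{\Lambda^k}^2+C\|g\|_{H^k}\|g\|_{\Lambda^k}.
\]
Separating the frequencies $|\zeta|>R$ from $|\zeta|\le R$, we see that
\[
\|g\|_{H^k}^2\le R^{-2}\|g\|_{\Lambda^k}^2+C_R\sum_{|\ell|\le k}\|\partial_x^\ell g\|^2 .
\]
For $R$ large, it follows that $\la Tg,g\ra_{H^k}\le-\frac18\|g\|_{\Lambda^k}^2+C\sum_{|\ell|\le k}\|\partial_x^\ell g\|^2$. The operators $\partial_x^\ell$ commute with $T$ and preserve $\cS_0$. Hence Lemma \ref{l2} absorbs the last sum when $N_2$ is large.
\end{proof}

\section{Estimates for the nonlinear model and proof of Theorem \ref{th1}}\label{secproof}

In this section $k$ is as in Theorem \ref{th1}. In particular $k\ge2$.

\begin{lemma}\label{lq}
For $g\in\cS$ and $|\alpha|\le k$, uniformly in $h\ge0$,
\begin{align}
\|Q(g)\|_{H^{k-1}}&\le C\|g\|_{H^k}\|g\|_{\Lambda^k},\label{q1}\\
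|\la\partial_h^\alpha Q(g),\partial_h^\alpha g\ra|&\le C\|g\|_{H^k}\|g\|_{\Lambda^k}^2.\label{q2}
\end{align}
\end{lemma}

\begin{proof}
If $\kappa=0$ then $Q=0$, so we may assume $k\ge d-1$. For $s>d/2$, the bound $\sum_n\la\xi\ra^{-2s}\le C\la\zeta\ra^{d-2s}$ and Cauchy--Schwarz give the trace embedding $H^s(\Omega)\subset L^\infty_xH_p^{s-d/2}$. Let $q=\max(2,d/2)$, with conjugate exponent $q'$. Since $k-1>d/2$ and $k\ge d-1$, Sobolev's inequality on $\R^d_p$ yields
\[
H^{k-1}\subset L_x^\infty L_p^q,\qquad H^k\subset L_x^\infty L_p^{2q},\qquad Y:=L^2_xH^1_p\subset L_x^2L_p^{2q'} .
\]
Thus, by H\"older's inequality,
\begin{equation}\label{prod}
\begin{gathered}
\|w_1w_2\|\le C\|w_1\|_{H^k}\|w_2\|_Y,\\
\iint|w_1w_2w_3|\ud x\ud p\le C\|w_1\|_{H^{k-1}}\|w_2\|_Y\|w_3\|_Y .
\end{gathered}
\end{equation}
Denote by $w_{(s)}$ the function with Fourier transform $\la\xi\ra^s|\hat w(\xi)|$. By Plancherel's theorem,
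\begin{equation}\label{planch}
\|w_{(0)}\|_{H^k}+\|w_{(1)}\|_{H^{k-1}}\le C\|w\|_{H^k},\qquad\|w_{(k)}\|_Y\le C\|w\|_{\Lambda^k}.
\end{equation}
From $\la\xi+\xi'\ra^k\le C(\la\xi\ra^k+\la\xi'\ra^k)$ we now get
\[
\|g^2\|_{H^k}\le C\|g_{(0)}g_{(k)}\|\le C\|g\|_{H^k}\|g\|_{\Lambda^k}.
\]
As $Q(g)=\frac12a\cdot\nabla(g^2)+bg^2$, this proves \eqref{q1}. It also bounds the contribution of $bg^2$ to \eqref{q2}.

For the other contribution put $G=ag$ and $u=\partial_h^\alpha g$. An integration by parts gives
\begin{equation}\label{ibp}
\la\partial_h^\alpha(G\cdot\nabla g),u\ra=-\frac12\iint(\diverg G)\,u^2\ud x\ud p+\la[\partial_h^\alpha,G]\cdot\nabla g,u\ra .
\end{equation}
The symbol $\chi$ of $\partial_h^\alpha$ is a product of at most $k$ functions of $\xi$, each $1$-Lipschitz and zero at the origin. Hence $|\chi(\xi)|\le\la\xi\ra^k$ and
\[
|\chi(\xi+\xi')-\chi(\xi')|\,|\xi'|\le C\big(\la\xi\ra\la\xi'\ra^k+\la\xi'\ra\la\xi\ra^k\big).
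\]
By Plancherel's theorem, the modulus of the last term in \eqref{ibp} is therefore at most
\[
C\iint\big(G_{(1)}\,g_{(k)}+g_{(1)}\,G_{(k)}\big)\,g_{(k)}\ud x\ud p .
\]
Apply \eqref{prod} to this integral and to the one in \eqref{ibp}. Since multiplication by $a$ is bounded on $H^k$ and on $\Lambda^k$, \eqref{planch} gives \eqref{q2}.
\end{proof}

Uniqueness and positivity both follow from the next lemma, which requires no smallness.

\begin{lemma}\label{comp}
Let $f_1,f_2\in C([0,t_1];H^2(\Omega))$ solve the equation in \eqref{model}. If $f_1\le f_2$ at $t=0$, then $f_1\le f_2$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
Put $w=f_1-f_2$ and $F=\kappa(f_1+f_2)$. Every term of the equation for $w$ is locally integrable. Multiply that equation by $\mathbf 1_{w>0}$. The chain rule and Kato's inequality $\mathbf 1_{w>0}\Delta_pw\le\Delta_pw_+$ \cite{Ka} give, in distributions,
\[
\partial_tw_++p\cdot\nabla_x\big((1+\sigma F)w_+\big)\le\Delta_pw_++\diverg_p\big(p(1+F)w_+\big).
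\]
Test this with $\varphi=\la\delta e^tp\ra^{-d}$, where $0<\delta<1$. A cut-off in $p$ justifies doing so, because $w_+\in C_tL^2$ and $Fw_+\in C_tL^1$. The linear drift cancels, since $\partial_t\varphi=p\cdot\nabla_p\varphi$. Also $|\Delta_p\varphi|\le C\varphi$ on $[0,t_1]$, uniformly in $\delta$. So $I(t)=\iint w_+\varphi\ud x\ud p$ satisfies
\[
I(t)\le C\int_0^tI(s)\ud s+\int_0^{t_1}\!\!\iint|Fw|\,|p\cdot\nabla_p\varphi|\ud x\ud p\ud s.
\]
As $\delta\to0$, we have $\varphi\to1$ and $p\cdot\nabla_p\varphi\to0$, pointwise and boundedly. The last integral thus tends to zero, and the lemmas of Gronwall and Fatou give $w_+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Step 1: Dissipation.} Let $g\in\cS_0$. The terms of $\la Q(g),g\ra_\cH$ that do not contain $K+K^*$ are covered by \eqref{q2}. The others are at most $C\|Q(g)\|_{H^{k-1}}\|g\|_{H^k}$, because $K+K^*$ absorbs one $x$-derivative, and so they are covered by \eqref{q1}. With Proposition \ref{plin} we obtain, for some $\epsilon_1>0$,
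\begin{equation}\label{key}
\la Tg+Q(g),g\ra_\cH\le-\big(\tfrac18-C\|g\|_{\cH}\big)\|g\|_{\Lambda^k}^2\le-\tfrac1{16}\|g\|_{\Lambda^k}^2\quad\text{if }\|g\|_\cH\le\epsilon_1.
\end{equation}
Choose $\epsilon_0$ so that $\|g_0\|_{H^k}\le\epsilon_0$ implies $\|g_0\|_\cH<\epsilon_1$.

\smallskip
\emph{Step 2: Existence and decay.} Take finite-dimensional spaces $X_1\subset X_2\subset\dots\subset\cS_0$ whose union is dense in $\cS_0$ for the Schwartz topology. The union is then dense in $\{g\in H^k:\la g,m\ra=0\}$. Let $P_\nu$ be the $\cH$-orthogonal projection onto $X_\nu$, and solve in $X_\nu$ the ordinary differential equation
\[
g_\nu'=P_\nu\big(Tg_\nu+Q(g_\nu)\big),\qquad g_\nu(0)=P_\nu g_0 .
\]
By \eqref{key}, $\frac{\mathrm d}{\mathrm dt}\|g_\nu\|_\cH^2\le-\frac18\|g_\nu\|_{\Lambda^k}^2\le-2\tau\|g_\nu\|_\cH^2$ as long as $\|g_\nu\|_\cH\le\epsilon_1$, with $\tau>0$ independent of $\nu$. Hence $g_\nu$ is global and
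\begin{equation}\label{bounds}
\|g_\nu(t)\|_\cH\le e^{-\tau t}\|g_0\|_\cH,\qquad\int_0^\infty\|g_\nu\|_{\Lambda^k}^2\ud t\le8\|g_0\|_\cH^2 .
\end{equation}

Integrating by parts, write $\la g,\varphi\ra_\cH=\la g,J\varphi\ra$, with $J:\cS\to\cS$ continuous and injective. For $\psi\in JX_\nu$ we have
\begin{equation}\label{weak}
\la g_\nu(t)-g_\nu(0),\psi\ra=\int_0^t\Big(\la g_\nu,T^*\psi\ra+\big\la g_\nu^2,\,b\psi-\tfrac12\diverg(a\psi)\big\ra\Big)\ud s .
\end{equation}
So for each $\varphi\in\bigcup X_\nu$ the functions $\la g_\nu(t),\varphi\ra_\cH$ are Lipschitz in $t$, uniformly for large $\nu$. By the Arzel\`a--Ascoli theorem, a subsequence satisfies $g_\nu(t)\rightharpoonup g(t)$ in $H^k$ for every $t$, where $g$ is weakly continuous and $g(0)=g_0$. By Rellich's theorem the convergence is strong in $L^2_{\rm loc}$. Thus $g$ inherits \eqref{bounds}. By dominated convergence and density, it satisfies \eqref{weak} for all $\psi\in J\cS_0$. It also does so for $\psi=m$, where both sides vanish.

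These test functions suffice. Indeed, restrict $J$ to the elements of $\cS$ with $x$-frequencies $|n|\le R$. There $J$ is the sum of a bijection (a differential operator with constant coefficients and symbol $\ge1$) and an operator of finite rank (the part containing $K+K^*$). Being injective, $J$ is bijective on this space. Since $\la J^{-1}m,m\ra>0$, every element of the space lies in $J\cS_0+\R m$. As $R$ is arbitrary, $J\cS_0+\R m$ is dense in $\cS$. Hence $g$ solves \eqref{eqg}, and \eqref{bounds} is the asserted decay.

\smallskip
\emph{Step 3: Continuity, sign and uniqueness.} We use the Lions--Magenes lemma \cite[Ch.~III, Lemma~1.2]{Te}: if $u\in L_t^2\Lambda$ and $\partial_tu\in L^2_t\Lambda'$, then $u\in C_tL^2$ and $\frac{\mathrm d}{\mathrm dt}\|u\|^2=2\la\partial_tu,u\ra$.

Fix $h>0$ and $|\alpha|\le k$. Then $\partial_h^\alpha$ differentiates only in $p$, so it maps $H^{k-1}$ into $\Lambda'$. By \eqref{q1} and polarization, $w\mapsto\Delta_pw-v\cdot\nabla_xw+Q(w)$ is continuous from $\Lambda^k$ to $H^{k-1}$. Also $\|\la p\ra^{-1}\partial_h^\alpha(Vw)\|\le C\|w\|_{\Lambda^k}$. Thus $w\mapsto\partial_h^\alpha(Tw+Q(w))$ is continuous from $\Lambda^k$ to $\Lambda'$, with the bound $C_h(1+\|w\|_{H^k})\|w\|_{\Lambda^k}$. By \eqref{bounds}, the lemma applies to $u=\partial_h^\alpha g$. From \eqref{gard}, \eqref{commT}, \eqref{q2} and the density of $\cS$ in $\Lambda^k$ we get
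\[
\Big|\,\|\partial_h^\alpha g(t)\|^2-\|\partial_h^\alpha g(s)\|^2\Big|\le C\int_s^t\|g(r)\|_{\Lambda^k}^2\ud r,\qquad 0\le s\le t,
\]
with $C$ independent of $h$. Letting $h\to0$ shows that $\|g(t)\|_{H^k}$ is continuous. Together with weak continuity, this gives $g\in C([0,\infty);H^k)$, and the same follows for $f=f_\infty+mg$. Lemma \ref{comp} gives uniqueness and, by comparison with the zero solution, $f\ge0$.
\end{proof}

\section{Concentrated data and proof of Proposition \ref{sharp}}\label{secsharp}

We concentrate the data so strongly that the diffusion becomes negligible, in the spirit of the small-dispersion argument of \cite{CCT}. The limit is Burgers' equation, which we treat through its level sets, as in the kinetic formulation of \cite{LPT}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Fix a unit vector $p_0\in\R^d$ and a nonzero function $0\le U\in C_c^\infty(\R^{2d})$. For small $\lambda>0$ put $A=\lambda^{k-d}$. Since $k<d-1$, we have $A\lambda\to\infty$ as $\lambda\to0$. Let
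\[
f_0=(1-c_\lambda)f_\infty+A\,U\Big(\frac x\lambda,\frac{p-p_0}\lambda\Big),\qquad x\in[-\pi,\pi)^d,
\]
where $c_\lambda=O(\lambda^{k+d})$ is determined by \eqref{mass}. Then $f_0\ge0$ and $\|g_0\|_{H^k}\le C\|U\|_{H^k}+o(1)$. This is at most $\epsilon_0$ if $U$ is fixed small enough and $\lambda$ is small.

Suppose that each of these data has a solution with $\|f(t)\|_{H^k}\le B$ on $[0,1]$. For $0\le s\le A/\lambda$ set
\[
u_\lambda(s,y,z)=A^{-1}f(\lambda s/A,\ \lambda y,\ p_0+\lambda z).
\]
With $p=p_0+\lambda z$, equation \eqref{model} becomes
\begin{equation}\label{resc}
\partial_su_\lambda+p\cdot\nabla_y\Big(\frac{u_\lambda}A+\sigma u_\lambda^2\Big)=\frac{\Delta_zu_\lambda}{A\lambda}+\diverg_z\Big(p\Big(\frac{u_\lambda}A+u_\lambda^2\Big)\Big).
\end{equation}
For $j=0,1$ let $r_j=2d/(d-k+j)\in(2,\infty)$. Scaling and Sobolev's inequality in dimension $2d$ give
\[
\|\nabla^ju_\lambda(s)\|_{L^{r_j}}=\|\nabla^jf(\lambda s/A)\|_{L^{r_j}(\Omega)}\le CB,
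\]
where the first norm is taken over one period in $y$. So $u_\lambda(s)$ is bounded in $H^1$ of every ball, uniformly in $s$ and $\lambda$. By \eqref{resc}, $\partial_su_\lambda$ is bounded in a negative Sobolev space on that ball. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $L^2_{\rm loc}(\R^{2d})$, locally uniformly in $s\ge0$. The limit $u\in L^\infty_sH^1_{\rm loc}\cap C_sL^2_{\rm loc}$ satisfies
\[
\partial_su+2u\,\omega\cdot\nabla u=0,\qquad u(0)=U,\qquad\omega=(\sigma p_0,-p_0)\ne0 .
\]

In particular $u\in W^{1,1}_{\rm loc}$ in all variables, so the chain rule applies. Let $c>0$, and let $\beta$ be smooth and nondecreasing, equal to $0$ below $c$ and to $1$ above $c+\delta$. Then
\[
\partial_s\beta(u)+\omega\cdot\nabla\int_c^u2r\beta'(r)\ud r=0 .
\]
Letting $\delta\to0$, we find that $\mathbf 1_{u>c}$ is a weak solution of $(\partial_s+2c\,\omega\cdot\nabla)\mathbf 1_{u>c}=0$ with initial value $\mathbf 1_{U>c}$. Hence, for almost every $s$ and up to null sets,
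\[
\{u(s)>c\}=\{U>c\}+2cs\,\omega .
\]
Take $0<c<c'<\max U$. The set $\{u(s)>c'\}$ has positive measure and is contained in $\{u(s)>c\}$. But these are translates of two bounded sets moving at different speeds, so they are disjoint for large $s$. This is a contradiction.
\end{proof}

\end{document}
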